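\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\KL}{KL}
\let\le\leqslant
\let\ge\geqslant

\title[]{No-$(k+1)$-in-line problem: counting the extremal sets,\\ and an exact result for $k=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
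In how many ways can $kn$ points be placed in an $n\times n$ grid with no $k+1$ of them on a line? Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham recently proved that there is at least one way when $k\ge3$ and $n$ is large. We show that for every fixed $k\ge 3$ the number of ways is $(kn)!\,k!^{-2n}e^{-\gamma_kn+o(n)}$, where $\gamma_k$ is the minimum of an explicit convex functional. We also determine all limit shapes of these sets, and show that there is a single typical one.

For $k=2$, we prove that the trivial upper bound is attained on a moderately longer grid: for all large $n$, the $n\times\lfloor1.82n\rfloor$ grid contains $2n$ points with no three on a line.
\end{abstract}

\maketitle

\section{Introduction}

Dudeney's \emph{no-three-in-line} problem~\cite{Dud} concerns the largest subset of the grid $[n]^2$ without three collinear points. Counting by columns gives the upper bound $2n$. The lower bound $(1.5-o(1))n$ of Hall, Jackson, Sudbery and Wild~\cite{HJSW} stood for fifty years. Very recently, Prellberg~\cite{Pre} gave a computer-assisted proof of the bound $1.505n$, and his paper reports claims by others of up to $1.545n$. A heuristic of Guy and Kelly~\cite{GK} suggests that $2n$ is not attained for large $n$.

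If $k$ points are allowed on each line, the upper bound becomes $kn$. Call a set $S\subseteq[n]^2$ \emph{extremal} if $|S|=kn$ and no line contains $k+1$ points of $S$, and let $N_k(n)$ be the number of extremal sets. Kov\'acs, Nagy and Szab\'o~\cite{KNS} proved that $N_k(n)\ge1$ for $C\sqrt{n\log n}\le k\le n$, and Grebennikov and Kwan~\cite{GrK} did so for $10^{37}\le k\le n$. Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite[Theorem~1.1]{main} then covered every remaining $k\ge3$, for large $n$.

Our first theorem strengthens their existence result to an enumeration with the exact exponential constant.

\begin{theorem}\label{thm:count}
For every fixed $k\ge3$ there is a constant $0<\gamma_k<\infty$ such that
\[
N_k(n)=M_n\,e^{-\gamma_kn+o(n)},\qquad\text{where}\qquad M_n:=\frac{(kn)!}{k!^{2n}}.
\]
\end{theorem}

Up to a constant factor, $M_n$ is the number of subsets of $[n]^2$ with $k$ points in every row and column~\cite{BBK}. So a random set of this kind satisfies the constraints on all other lines with probability $e^{-\gamma_kn+o(n)}$. The closest earlier result is Simkin's enumeration of $n$-queens configurations~\cite{Sim}, where there are four directions and one point is allowed on each line.

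\subsection{Limit shapes}
A \emph{direction} is a primitive integer vector $v=(v_1,v_2)$, up to sign. It is \emph{oblique} if $v_1v_2\neq0$. Put $\pi_v(x,y):=v_2x-v_1y$. A measure $\mu$ of total mass $k$ on $[0,1]^2$ is \emph{feasible} if, for every direction $v$, its image under $\pi_v$ has a density $R_v\mu\le k$. To a set $S\subseteq[n]^2$ we associate the measure $\mu_S:=\frac1n\sum_{z\in S}\delta_{z/n}$. Clearly, all weak limits of extremal sets are feasible.

For $\lambda\in[0,k]$, let $I(\lambda)$ be the minimum of the relative entropy $\KL(\nu\,\|\Po(\lambda))$ over distributions $\nu$ on $\{0,\dots,k\}$ with mean $\lambda$. Here $\Po(\lambda)$ is the Poisson distribution. If a feasible $\mu$ has a density $\rho$, define
\[
\Gamma_k(\mu):=\int_{[0,1]^2}\rho\log\frac\rho k+\sum_{v\text{ oblique}}\int_\RR I(R_v\mu(s))\,ds,
\]
and otherwise let $\Gamma_k(\mu):=\infty$.

\begin{theorem}\label{thm:shape}
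Fix $k\ge3$.
\begin{enumerate}
\item[(a)] For every feasible $\mu$ there are extremal sets $S_n\subseteq[n]^2$, for all large $n$, with $\mu_{S_n}\to\mu$ weakly.
\item[(b)] The functional $\Gamma_k$ has a unique feasible minimiser $\mu_k$, and $\gamma_k=\Gamma_k(\mu_k)$. If $S$ is a uniformly random extremal set, then $\mu_S\to\mu_k$ weakly in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
The range of $k$ in Theorem~\ref{thm:count} cannot be extended to $k=2$. By Lemma~\ref{lem:I} and Jensen's inequality, the direction $v$ contributes $\Omega(\|v\|_\infty^{-k})$ to $\Gamma_k$, so $\Gamma_2$ is identically infinite. Proposition~\ref{prop:upper} then gives $N_2(n)\le M_ne^{-\omega(n)}$.
\end{remark}

\subsection{The case $k=2$}
The upper bound $kn$ holds in every grid with $n$ columns, so one can ask how many rows are needed to attain it. For $k\ge3$ and large $n$ the answer is $n$, by~\cite{main}. For $k=2$ and $n=p-1$ with $p$ prime, the hyperbola $xy\equiv1\pmod p$ used in~\cite{HJSW} shows that $2p$ rows suffice. We go below the ratio $2$, with no arithmetic condition on $n$.

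\begin{theorem}\label{thm:two}
For all sufficiently large $n$, the grid $[n]\times[\lfloor1.82n\rfloor]$ contains $2n$ points, no three of which are collinear.
\end{theorem}

Thus on this grid the conclusion of \cite[Theorem~1.1]{main} holds for all $k\ge2$. The proof needs no computer. It does not settle Dudeney's problem, and we do not improve the known bounds for $k=2$ on the square grid.

\subsection{Proof ideas}
Both constructions come from one random process. It chooses points one at a time, deletes the candidates that become illegal, and increases the weights of the threatened survivors so that every weight is a martingale. Weight processes of this type are familiar from work on independent sets (see e.g.~\cite{MS}). Prellberg~\cite{Pre} uses one to sweep across the grid, building on online manuscripts from the repository \texttt{agolkjaoi/no-three-in-line-lean} and by \texttt{radon\_spectrist}, which he cites. The sweep, condition (H5) below, the product estimate (Lemma~\ref{lem:product}) and the device of discounting the effect of a line on its own weight are adapted from~\cite{Pre}.

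The process in~\cite{Pre} discards candidates whose weight grows too large, and loses $o(n)$ points. We show that with very high probability \emph{no} weight grows too large. This allows us to choose exactly one point from each of a prescribed list of blocks, which gives Theorem~\ref{thm:two}.

For the lower bound in Theorem~\ref{thm:count}, we first decide at random how many points each long line should receive. The process nearly meets these quotas, and we can bound the probability of each of its outcomes. We complete the resulting sets with the switches of Simkin and Luria~\cite{SL}, in the form used in~\cite{main}, but we make all switches at once using the local lemma.

The upper bound is an entropy argument with a random order of exposure, as in~\cite{Rad,LL,Sim}. The difficulty is that the numbers of points on concurrent lines may be correlated for arithmetic reasons. We remove these correlations by conditioning on a sparse random set of lines. This combines the pinning idea of~\cite{Mon,RT} with a sampling argument in the spirit of~\cite{KT}.

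\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects preliminary lemmas, and Section~\ref{sec:process} analyses the process. Sections~\ref{sec:approx} and~\ref{sec:completion} give the lower bound on $N_k(n)$. Section~\ref{sec:upper} gives the upper bound and deduces Theorems~\ref{thm:count} and~\ref{thm:shape}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

\subsection*{Notation}
We work in a grid $[n]\times[m]$ with $n\le m\le2n$, whose elements we call \emph{sites}. In Sections~\ref{sec:approx}--\ref{sec:upper}, $m=n$. The \emph{height} of a direction is $\|v\|:=\|v\|_\infty$. From now on, a \emph{line} passes through a site and has a direction of height at most $2n$. We write $\|\ell\|$ for this height, and $xy$ for the line through distinct sites $x,y$. There are at most $4h$ directions of height $h$, and a line $\ell$ contains at most $4n/\|\ell\|$ sites. Given $K\ge1$, a line or direction is \emph{heavy} if its height is at most $K$, and \emph{light} otherwise; $r$ denotes the number of heavy directions. For a weight function $p$ we write $p(A):=\sum_{a\in A}p(a)$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. Logarithms are natural.

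\section{Preliminaries}\label{sec:prelim}

We start with two lattice sums. According to~\cite{Pre}, the second bound also appears in the manuscripts of \texttt{radon\_spectrist}.

\begin{lemma}\label{lem:sums}
For a line $\ell$, a site $y\notin\ell$, and distinct sites $z,z'$, the following sums over sites $x$ satisfy
\[
\sum_{x\in\ell}\frac1{\|xy\|}\le n^{o(1)},\qquad \sum_{x\notin zz'}\frac1{\|xz\|\,\|xz'\|}\le n^{o(1)}.
\]
\end{lemma}
\begin{proof}
Let $v$ be the direction of $\ell$. The integer $D=\det(v,x-y)$ is the same for all $x\in\ell$, and $0<|D|\le8n^2$. Write $x-y=gu$ with $g\ge1$ and $u$ primitive. Then $g\mid D$, which leaves $n^{o(1)}$ values of $g$. For each of them, the possible vectors $u$ differ by integer multiples of $v$, so at most $1+2X/\|v\|$ have $\|u\|\le X$. Summing dyadically, the sites with $\|xy\|\ge h$ contribute at most $n^{o(1)}(1/h+1/\|v\|)$ to the first sum. The case $h=1$ is the first bound.

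In the second sum we may assume by symmetry that $\|xz'\|\ge\|xz\|$. Apply the estimate above with $y=z'$ and $h=\|v\|$ to each line through $z$ that misses $z'$. The total is at most $n^{o(1)}\sum_{\|v\|\le2n}\|v\|^{-2}=n^{o(1)}$.
\end{proof}

For $0<\lambda<k$, let $\nu_\lambda$ be the distribution on $\{0,\dots,k\}$ given by $\nu_\lambda(j)=\theta^j/(j!E(\theta))$, where $E(\theta):=\sum_{j\le k}\theta^j/j!$ and $\theta>0$ is chosen so that the mean is $\lambda$.

\begin{lemma}\label{lem:I}
We have $I(\lambda)=\KL(\nu_\lambda\|\Po(\lambda))$. On $[0,k]$, the function $I$ is continuous, increasing and convex, and $I(\lambda)=\Theta_k(\lambda^{k+1})$. If $d\sim\nu_\lambda$, then $\EE\binom di=O_k(\lambda^i)$ for $0\le i\le k$.
\end{lemma}
\begin{proof}
For any $\nu$ on $\{0,\dots,k\}$ with mean $\lambda$,
\[
\KL(\nu\,\|\Po(\lambda))=\KL(\nu\,\|\,\nu_\lambda)+\lambda\log(\theta/\lambda)+\lambda-\log E(\theta).
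\]
This gives the first claim, and continuity follows. Since $\lambda=\theta E'(\theta)/E(\theta)=\theta(1-\nu_\lambda(k))$, differentiation gives $I'(\lambda)=-\log(1-\nu_\lambda(k))$, which is positive and increasing. The remaining claims hold because $\theta\sim\lambda$ as $\lambda\to0$.
\end{proof}

Note that $I(k)=k+\log k!-k\log k$, so Stirling's formula gives
\begin{equation}\label{eq:M}
\log M_n=kn\log(kn)-kn-2n\log k!+o(n)=kn\log(n/k)+kn-2nI(k)+o(n).
\end{equation}

If $\mu$ has density $\rho$, then $R_v\mu(\pi_v(z))=\int_\RR\rho(z+tv)\,dt$. So if $\mu$ is feasible and $\rho$ is bounded, the direction $v$ contributes $O(\|v\|^{-k})$ to $\Gamma_k(\mu)$, and $\Gamma_k(\mu)<\infty$ for $k\ge3$. Call a feasible measure \emph{regular} if it has a continuous positive density on $[0,1]^2$, and there is $k'<k$ with $R_v\mu\le k'$ for all oblique $v$.

\begin{lemma}\label{lem:smooth}
Let $k\ge3$. Every feasible $\mu$ is a weak limit of regular measures $\mu^{(j)}$ with $\limsup_j\Gamma_k(\mu^{(j)})\le\Gamma_k(\mu)$.
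\end{lemma}
\begin{proof}
The density $k(1-c\cos2\pi x\cos2\pi y)$ is regular for small $c>0$, since the perturbation has negative integral along both main diagonals. Mixing in a small amount of it and using the convexity of $\Gamma_k$, we may assume that $R_v\mu\le k'<k$ for all oblique $v$.

Let $\delta$ be small and $\sigma:=\delta^2$. Shrink $\mu$ by the map $z\mapsto(1-\sigma)z$, multiply it by $1-\sigma$, and convolve it with a smooth probability density supported in $[0,\sigma]^2$. Call the result $\mu'$. It has a continuous density, and $R_v\mu'$ is an average of translates of $s\mapsto R_v\mu(s/(1-\sigma))$. By Jensen's inequality, replacing $\mu$ by $\mu'$ increases the first term of $\Gamma_k$ by at most $O(\sigma)$, and increases no other term.

Write the marginal densities of $(1-\delta)\mu'$ as $k-a(x)$ and $k-b(y)$. Then $k\delta\le a,b\le k$, and $a=b=k\delta$ on $[\sigma,1-\sigma]$. Put $\psi(x,y):=a(x)b(y)/\int a$ and $\mu'':=(1-\delta)\mu'+\psi$, so that both marginals of $\mu''$ equal $k$. We have $\psi\le k/\delta$ in the four $\sigma\times\sigma$ corners, $\psi\le k$ elsewhere within distance $\sigma$ of the boundary, and $\psi\le k\delta$ on the rest of the square. Hence $R_v\psi=O(\min(\delta,1/\|v\|))$ for oblique $v$. So $\mu''$ is regular, and $\mu''\to\mu$ as $\delta\to0$.

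Suppose that $\Gamma_k(\mu)<\infty$. By convexity, the first term of $\Gamma_k(\mu'')$ exceeds that of $\Gamma_k(\mu)$ by at most $O(\sigma)+\int\psi\log(\psi/k\delta)\le O(\delta\log(1/\delta))$. For fixed $v$, the uniform continuity and monotonicity of $I$ give $\limsup_{\delta\to0}\int I(R_v\mu'')\le\int I(R_v\mu)$. Finally, $I(\lambda)=\Theta(\lambda^{k+1})$ gives $\int I(R_v\mu'')=O(\int I(R_v\mu)+\|v\|^{-k})$. This bound is summable and independent of $\delta$, so we may pass to the limit in the sum.
\end{proof}

We also use the following case of the asymmetric Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, obtained by giving each event a weight of twice its probability.

\begin{lemma}\label{lem:LLL}
Consider events that each depend on at most four of $\Delta$ independent random variables. Suppose that, for each variable, the probabilities of the events depending on it sum to at most $1/32$. Then with probability at least $2^{-\Delta}$ none of the events occurs.
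\end{lemma}

\section{Selection process}\label{sec:process}

Fix $K,C\ge1$ and $0<\eps<1/3$. In this section, implicit constants may depend on these parameters.

\begin{definition}
A \emph{system} is a finite set of \emph{options} $e$, each with a site and a weight $p(e)>0$. The options are partitioned into \emph{blocks} $B_1,\dots,B_T$. Also, for each non-vertical heavy line, the options on it are partitioned into at most $C$ \emph{slots}. We require:
\begin{enumerate}
\item[(H1)] each site carries at most $C$ options, each of weight at most $C/n$;
\item[(H2)] each block lies in one column and has weight $1$;
\item[(H3)] each slot has weight at most $1-\eps$.
\end{enumerate}
The system is \emph{strict} if in addition:
\begin{enumerate}
\item[(H4)] different blocks use disjoint sets of sites, and each light line has weight at most $1-\eps$;
\item[(H5)] for every $t$ and $f\in B_t$, we have $\sum_{\ell\ni f}p(\ell\cap B_{<t})^2\le2(1-3\eps)\log n$.
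\end{enumerate}
Here a site or line stands for the set of options on it, and $B_{<t}:=B_1\cup\dots\cup B_{t-1}$.
\end{definition}

Note that each option lies in exactly $r-1$ slots, and each column contains $O(1)$ blocks. A \emph{selection} is a sequence $e_1\in B_1,\dots,e_T\in B_T$ with no two terms in a common slot.

\begin{proposition}\label{prop:strict}
For large $n$, every strict system has a selection with no three terms on a light line.
\end{proposition}

\begin{proposition}\label{prop:basic}
For every system there is a random process which w.v.h.p.\ outputs a selection, and which has the following properties.
\begin{enumerate}
\item[(a)] Each selection is output with probability at most $e^{(r-1)T+o(n)}\prod_tp(e_t)$.
\item[(b)] For each set $A$ of options, w.v.h.p.\ the number of chosen options in $A$ is $p(A)+o(n)$.
\item[(c)] For $j=O(\log^{3/2}n)$, any distinct sites $z_1,\dots,z_j$ are all chosen with probability at most $\prod_i\kappa_ip(z_i)$. Here $\kappa_i=O(1)$, and $\kappa_i=1+o(1)$ if $z_i$ shares no heavy line with any of $z_1,\dots,z_{i-1}$.
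\item[(d)] The expected number of pairs of chosen options with the same site is $O(1)$.
\end{enumerate}
\end{proposition}

\subsection{The process}
We prove both propositions together, using a \emph{strict} and a \emph{basic} version of one process. Start with $w_0:=p$. At step $t$, put $q(e):=w_{t-1}(e)/w_{t-1}(B_t)$ for $e\in B_t$, and choose $e_t\in B_t$ according to $q$. An option $e\in B_t$ \emph{threatens} an option $f$ of a later block if they share a slot. In the strict version, $e$ also threatens $f$ if the line through them is light and contains one of $e_1,\dots,e_{t-1}$. Let $\mc T_t(f)\subseteq B_t$ be the set of options threatening $f$; it is empty if $f\in B_{\le t}$. Set
\begin{equation}\label{eq:update}
h_t(f):=q(\mc T_t(f)),\qquad w_t(f):=w_{t-1}(f)\,\frac{\one[e_t\notin\mc T_t(f)]}{1-h_t(f)}.
\end{equation}

A \emph{group} is a slot or, in the strict version, a light line. Distinct sites $y,z$ are \emph{linked} if $yz$ is heavy or, in the strict version, contains a chosen site other than $y$ and $z$. If $e$ threatens $f$, then their sites are equal or linked. We abort after step $t$ unless all of the following hold:
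\begin{enumerate}
\item[(G1)] $\sum_{s\le t}h_s(f)\le(1-2\eps)\log n$ for every option $f$;
\item[(G2)] $|w_t(B)-1|\le\log^{-3}n$ for every block $B$;
\item[(G3)] $q(A\cap B_{\le t})\le p(A)/\eps+\log^{-2}n$ for every group $A$;
\item[(G4)] for every line $\ell$ and site $y\notin\ell$, at most $n^{\eps/2}$ sites of $\ell$ are linked to $y$;
\item[(G5)] for all distinct sites $z,z'$, at most $n^{\eps/2}$ sites outside $zz'$ are linked to both.
\end{enumerate}
After an abort nothing is chosen, the weights stay fixed, and $q=0$ on the remaining blocks. A run that does not abort gives a selection, which in the strict version has no three terms on a light line.

Put $b:=n^{-\eps}$. By induction on $t$, at every step that is carried out,
\begin{equation}\label{eq:small}
w_{t-1}(f)\le p(f)\prod_{s<t}(1-h_s(f))^{-1}=O(n^{-2\eps}),\qquad q(e)=O(n^{-2\eps}),\qquad h_t(f)\le b.
\end{equation}
The first two bounds follow from (G1) and (G2). The third follows from (G4) for the column of $B_t$; if $f$ lies in this column, only options at its own site can threaten it. In particular, the last step can exceed the bounds in (G1) and (G3) by at most $b$. So we always have
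\begin{equation}\label{eq:line}
q(\ell)=O(1/\|\ell\|+\log^{-2}n)
\end{equation}
for every heavy line and, in the strict version, for every line.

\subsection{Two estimates}

\begin{lemma}\label{lem:product}
Let $j=O(\log^{3/2}n)$, and let $f_1,\dots,f_j$ be options at distinct sites. For each $i$, let $\xi_i$ be either $q(f_i)$ or the indicator that $f_i$ is chosen. Let $\Lambda_i$ be the set of lines joining $f_i$ to $f_1,\dots,f_{i-1}$, keeping only the heavy ones in the basic version. Then
\[
\EE\prod_i\xi_i\le\prod_ip(f_i)\exp\Big(o(1)+O\Big(\sum_{\ell\in\Lambda_i}\frac1{\|\ell\|}\Big)\Big).
\]
\end{lemma}
\begin{proof}
Let $P_t$ be the product of $\xi_i$ over $f_i\in B_{\le t}$ and of $w_t(f_i)$ over the other $i$. Define
\[
c_t:=\sum_iq\Big(\mc T_t(f_i)\cap\bigcup_{i'<i}\mc T_t(f_{i'})\Big),
\]
which is determined before step $t$. If $B_t$ contains none of the $f_i$, the conditional expectation of $P_t$ is
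\[
P_{t-1}\cdot\frac{1-\sum_ih_t(f_i)+c_t}{\prod_i(1-h_t(f_i))}\le P_{t-1}(1+2c_t).
\]
Now suppose that $B_t$ contains $a\ge1$ of them. The product of their variables $\xi_i$ has conditional expectation at most the product of their probabilities $q(f_i)$, and the other factors grow by at most $(1-b)^{-j}$ in total. By (G2), the conditional expectation of $P_t$ is at most $(1+o(1))^aP_{t-1}$. Hence
\[
\EE\big[P_T\,e^{-2\sum_tc_t}\big]\le(1+o(1))^jP_0.
\]
An option that threatens both $f_i$ and $f_{i'}$, where $i'<i$, lies on a line of $\Lambda_i$ or at a site counted in (G5). So $\sum_tc_t\le\sum_i(jb+\sum_{\ell\in\Lambda_i}q(\ell))$ always holds. The lemma follows from \eqref{eq:line}, since $j\log^{-2}n=o(1)$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $A$ be a group or a subset of a block. For $f\in A$, define $h'_t(f)$ and $w'_t(f)$ by \eqref{eq:update}, starting from $w'_0=p$, with $\mc T_t(f)\setminus A$ in place of $\mc T_t(f)$. Then w.v.h.p.\ $w'_t(A)=p(A)+O(\log^{-4}n)$ for all $t$.
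\end{lemma}
\begin{proof}
An option $e\notin A$ threatens $O(n^{\eps/2})$ options of $A$. This follows from (G4) if $e$ is off the line containing $A$. Otherwise $e$ can only threaten options of $A$ at its own site.

Let $\theta$ be either $\log^{-5}n$ or $-\log^{-5}n$, and put $u_t(f):=w'_t(f)\prod_{s\le t}(1-h'_s(f))^\theta$. By (G1), $u_t(f)=(1+O(\log^{-4}n))w'_t(f)$. We have $u_t(A)-u_{t-1}(A)=\alpha-X$, where
\[
\alpha:=\sum_{f\in A}u_{t-1}(f)\big((1-h'_t(f))^{\theta-1}-1\big),\qquad
X:=\sum_{f\in A}u_{t-1}(f)(1-h'_t(f))^{\theta-1}\one[e_t\in\mc T_t(f)\setminus A].
\]
Condition on the first $t-1$ steps. By \eqref{eq:small}, $0\le X\le b$ and $\alpha=(1-\theta+O(b))\EE X$. For $\kappa:=\theta/(2b)$ we obtain
\[
\EE e^{\kappa(\alpha-X)}\le\exp\big(\kappa\alpha-\kappa\EE X+\kappa^2b\,\EE X\big)=\exp\big(\kappa(-\theta/2+O(b))\EE X\big)\le1.
\]
So $e^{\kappa u_t(A)}$ is a supermartingale. By the maximal inequality, $\kappa(u_t(A)-p(A))$ ever exceeds $|\kappa|\log^{-4}n$ with probability at most $\exp(-|\kappa|\log^{-4}n)=n^{-\omega(1)}$. The two signs of $\theta$ give the upper and lower bounds.
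\end{proof}

\subsection{The process does not abort}

\begin{lemma}\label{lem:noabort}
W.v.h.p., conditions \textup{(G1)--(G5)} never fail.
\end{lemma}
\begin{proof}
There are polynomially many conditions, so we consider them one at a time.

\emph{Condition (G2).} If $A$ is a subset of a block, then $w'=w$ on $A$, so Lemma~\ref{lem:conc} applies directly.

\emph{Condition (G3).} Let $H_t:=q(A\cap B_{\le t})$, which is $O(1)$. For $f\in A$ we have $h_s(f)-h'_s(f)\le q(A\cap B_s)$, and so $w_{t-1}(f)\le w'_{t-1}(f)e^{(1+2b)H_{t-1}}$. By (G2),
\[
e^{-H_{t-1}}-e^{-H_t}\le e^{-H_{t-1}}q(A\cap B_t)\le(1+O(\log^{-3}n))\,w'_{t-1}(A\cap B_t).
\]
The weights on $B_t$ do not change after step $t-1$. Summing over the steps and using Lemma~\ref{lem:conc}, w.v.h.p.\ $1-e^{-H_t}\le p(A)+O(\log^{-3}n)$ for all $t$. As $p(A)\le1-\eps$, this gives $H_t\le p(A)/\eps+O(\log^{-3}n)$.

In the basic version, (G4) and (G5) are trivial, and (G1) follows from \eqref{eq:line}. So from now on we consider the strict version.

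\emph{Conditions (G4) and (G5).} By Lemma~\ref{lem:product}, for fixed $j$, any $j$ distinct sites are all chosen with probability $O_j(n^{-j})$. The count in (G4) is at most $r$ plus the number of chosen sites on the lines $xy$ with $x\in\ell$. These lines contain at most $n^{1+o(1)}$ sites by Lemma~\ref{lem:sums}. So every fixed moment of this count is at most $n^{o(1)}$.

The count in (G5) is at most the sum of $O(1)$ counts from (G4) and the number of chosen pairs $(x,x')$ for which $xz$ and $x'z'$ meet at a site outside $zz'\cup\{x,x'\}$. By Lemma~\ref{lem:sums}, at most $n^{2+o(1)}$ pairs of sites have this property, and each site is in at most $n^{1+o(1)}$ of them. Expand a fixed moment one pair at a time. Whether the next pair has two, one or no new sites, it contributes a factor of at most $n^{o(1)}$. So again every fixed moment is at most $n^{o(1)}$. Both conditions now follow from Markov's inequality.

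\emph{Condition (G1).} Let $z$ be the site of $f$. For a line $\ell\ni z$, let $Y_\ell\le q(\ell)$ be the contribution of the options on $\ell$ to $\sum_sh_s(f)$. By \eqref{eq:line}, the lines of height at most $\log^{3/4}n$ contribute $o(\log n)$ in total, and each other line contributes $O(\log^{-3/4}n)$. Put $j:=\lceil\log^{3/2}n\rceil$. Let $Z$ be the sum of $Y_{\ell_1}\cdots Y_{\ell_j}$ over all ordered $j$-tuples of distinct lines through $z$ of height greater than $\log^{3/4}n$. If (G1) fails for $f$, then
\begin{equation}\label{eq:Z}
Z\ge\big((1-2\eps-o(1))\log n\big)^j.
\end{equation}

We have $Y_\ell\le\sum\one[e'\text{ is chosen}]\,q(e)$, summed over the pairs $e',e\in\ell$ such that $e',e,f$ lie in strictly increasing blocks. By (H5), the sum of $p(e')p(e)$ over all these pairs, on all lines through $z$, is at most $(1-3\eps)\log n$. Substitute this bound for $Y_\ell$ into $Z$. By (H4), each resulting term involves $2j$ distinct sites other than $z$, so Lemma~\ref{lem:product} applies to it. We sum its bound one pair at a time.

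Call the next pair \emph{exceptional} if one of its sites lies on a line of height at most $\log^2n$ through a site of an earlier pair. If it is not exceptional, its two exponential factors are $1+o(1)$. In any case they are at most $e^{O(\sqrt j)}=n^{o(1)}$, because the lines in each $\Lambda_i$ have distinct directions. There are $n^{o(1)}$ lines $\ell'$ that can make the pair exceptional, and none contains $z$, since the $\ell_i$ are distinct. By Lemma~\ref{lem:sums}, the pairs with a site on $\ell'$ have total weight $O(\frac1n\sum_{x\in\ell'}1/\|xz\|)\le n^{-1+o(1)}$. Therefore $\EE Z\le((1-3\eps+o(1))\log n)^j$, and \eqref{eq:Z} has probability $e^{-\Omega(j)}=n^{-\omega(1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Propositions~\ref{prop:strict} and~\ref{prop:basic}}]
Proposition~\ref{prop:strict} follows from Lemma~\ref{lem:noabort}. In the basic version, \eqref{eq:update}--\eqref{eq:line} and (G2) give
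\[
q(e)\le(1+o(1))\,p(e)\exp\Big(\sum_{\text{slots }A\ni e}q(A)\Big)=O(1/n).
\]
This implies (d). A selection is output with probability at most $\prod_tq(e_t)$. It uses each slot at most once, and the sum of $q(A)$ over all slots is exactly $(r-1)T$. This gives (a). For (b), Lemma~\ref{lem:conc} shows that w.v.h.p.\ $q(A\cap B_t)=p(A\cap B_t)+o(1)$ for all $t$, and we apply Azuma's inequality. Part (c) is Lemma~\ref{lem:product}, summed over the options at each site.
\end{proof}

\section{Approximate construction}\label{sec:approx}

Fix $k\ge3$ and a regular measure $\mu$ with density $\rho$. In this section and the next, implicit constants depend only on $k$ and $\rho$, unless subscripts indicate otherwise. We take $K$ large, then a prime $Q$ large in terms of $K$, and then $n$ large. We write $\eta$ for any quantity bounded by a function of $K$ that tends to $0$ as $K\to\infty$.

The following notion comes from \cite[Definition~4.1]{main}.

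\begin{definition}
A point $(x,y)\in S$ is an \emph{absorber} for a site $(x_0,y_0)$ if the sites $(x,y_0)$ and $(x_0,y)$ are distinct and lie outside $S$, the line through them has height at least $n/3$, and every oblique line through either of them has at most $k-1$ points of $S$.
\end{definition}

By \cite[Lemma~4.2]{main}, for each $(x_0,y_0)$ at least $0.05n^2$ sites $(x,y)$ satisfy the height condition. For a row or column $L$ and $h\ge1$, define
\[
\Psi_h(S,L):=\sum_{u\in L}\ \sum_{\ell\ni u,\ \|\ell\|>h}\ \sum_{i=0}^3\binom{|S\cap\ell\setminus\{u\}|}{i}\|\ell\|^{i-3}.
\]

\begin{proposition}\label{prop:approx}
Let $\mc U$ be a weak neighbourhood of $\mu$. For some $\Delta=O(n/K)$, there are at least $n^{-\Delta}M_ne^{-(\Gamma_k(\mu)+\eta)n}$ sets $S\subseteq[n]^2$ of size $kn-\Delta$ such that:
\begin{enumerate}
\item[(a)] every line has at most $k$ points of $S$, and $\mu_S\in\mc U$;
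\item[(b)] every site has $\Omega(n)$ absorbers in $S$;
\item[(c)] $\Psi_{K^{1/3}}(S,L)=O(nK^{-1/3})$ for every row or column $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a random system.} Put $p_0(z):=\rho(z/n)/n$. Let $\mc L$ be the set of heavy oblique lines, and let $\lambda_\ell:=p_0(\ell)$. For the line $\ell=\{\pi_v=j\}$ we have $\lambda_\ell=R_v\mu(j/n)+o(1)\le k-\Omega(1)$. Also $\lambda_\ell=O(1/\|\ell\|)$. Choose independent quotas $d_\ell\sim\nu_{\lambda_\ell}$ for $\ell\in\mc L$.

Let $U$ be the set of sites $(x,y)$ with $n/Q\le x\le n-n/Q$ and $Q\nmid x$. Every $\ell\in\mc L$ that meets $U$ has $\lambda_\ell=\Omega_{K,Q}(1)$. An option consists of a site $z\in U$, a label in $[k]$ for each of its row and column, and a label in $[d_\ell]$ for each $\ell\in\mc L$ through $z$. Its weight is $p_0(z)k^{-2}\prod_{\ell\ni z}\lambda_\ell^{-1}$, with the product over $\mc L$. Thus the site $z$ has total weight
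\[
p(z)=p_0(z)\prod_{\ell\ni z}d_\ell/\lambda_\ell=O_{K,Q}(1/n),\qquad\text{and}\qquad\EE p(z)=p_0(z).
\]
A block consists of the options with a given column and column label. A slot consists of the options with a given label on a given non-vertical heavy line. There are $T=kn-O(n/Q)$ blocks.

The weight of a block or slot is a sum of independent terms of size $O_{K,Q}(1/n)$, one for each site. For a block, its mean is $1+o(1)$. For a slot, its mean is at most $1-1/Q+o(1)$, because every $Q$th site of the line lies outside $U$. By Hoeffding's inequality, w.v.h.p.\ we obtain a system with $\eps=1/(2Q)$ after rescaling each block by $1+o(1)$. In that case we run the process of Proposition~\ref{prop:basic}. Let $S_1$ be the multiset of chosen sites, and $S_2$ its underlying set.

Sites that share no heavy line have independent weights. So Proposition~\ref{prop:basic}(c), averaged over the quotas, gives
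\begin{equation}\label{eq:spread}
\PP[z_1,\dots,z_j\in S_2]\le\prod_i(\kappa_i/n)
\end{equation}
for $j=O(\log^{3/2}n)$ distinct sites. Now $\kappa_i=O(1)$ if $z_i$ shares no heavy line with an earlier site, and $\kappa_i=O_{K,Q}(1)$ otherwise. Also, by Proposition~\ref{prop:basic}(b) applied to level sets, and by Hoeffding's inequality in each column, every function $g=O_{K,Q}(1)$ on $U$ satisfies w.v.h.p.
\begin{equation}\label{eq:linear}
\sum_{z\in S_1}g(z)=\sum_{z\in U}p_0(z)g(z)+o(n).
\end{equation}

\emph{Step 2: light lines.} By \eqref{eq:spread}, the expected number of quadruples of $S_2$ on a light line is $O(n\sum_{\|v\|>K}\|v\|^{-3})=O(n/K)$. Obtain $S$ from $S_2$ by deleting one point from each such quadruple, according to a fixed rule. Then $S$ has at most $k$ points on every line. By Markov's inequality and Proposition~\ref{prop:basic}(d), with probability at least $3/4$ we have $|S|=kn-O(n/K)$. Together with \eqref{eq:linear} for finitely many continuous test functions, this gives (a).

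We claim that w.v.h.p.
\begin{equation}\label{eq:Psi}
\Psi_h(S_2,L)=O(n/h)\qquad\text{for }h\in\{K^{1/3},K\}\text{ and every row or column }L.
\end{equation}
The terms with $i=0$ sum to $O(n/h)$. On heavy lines we use $|S_2\cap\ell|\le d_\ell$, the bound $\EE\binom{d_\ell}i=O(\|\ell\|^{-i})$ from Lemma~\ref{lem:I}, and Hoeffding's inequality.

The remaining part $\Psi'$ is a sum over sets of $i\in\{1,2,3\}$ sites of $\ell\setminus L$, where $\ell$ is a light line through a site of $L$; such a set contributes $\|\ell\|^{i-3}$ if it lies in $S_2$. Expand the $j$th moment for $j=\lceil\log^{3/2}n\rceil$, apply \eqref{eq:spread}, and sum one set at a time. The sets that avoid all heavy lines through earlier sites contribute $O(n/K)$. The sets containing at least two earlier sites contribute $n^{o(1)}$, since two sites determine the line. Every other set contains a site $x$ which is either one of at most $3j$ earlier sites, or one of $O_K(jn)$ new sites with a factor $O_{K,Q}(1/n)$, and its remaining sites are new. For a given $x$, the choices of the remaining sites contribute $O_{K,Q}(\sum_{\ell\ni x}\|\ell\|^{-2})=n^{o(1)}$. Hence $\EE(\Psi')^j\le(O(n/K))^j$, and Markov's inequality proves \eqref{eq:Psi}. This gives (c).

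\emph{Step 3: absorbers.} Fix $(x_0,y_0)$. Let $A$ be the set of $(x,y)\in U$ that satisfy the height condition and for which every $\ell\in\mc L$ through $(x,y_0)$ or $(x_0,y)$ has $d_\ell<k$. At least $0.04n^2$ sites of $U$ satisfy the height condition. For each of them, no line of $\mc L$ contains two of $(x,y)$, $(x,y_0)$ and $(x_0,y)$. Moreover, $\PP[d_\ell=k]\le\lambda_\ell/k\le1-\Omega(1)$ and $\PP[d_\ell=k]=O(\|\ell\|^{-3})$. Since $\sum_v\|v\|^{-3}$ converges, independence gives $\EE p(A)=\Omega(n)$.

Changing one quota changes $p(A)$ by $O_{K,Q}(1)$. By McDiarmid's inequality and Proposition~\ref{prop:basic}(b), w.v.h.p.\ $S_1$ has $\Omega(n)$ points in $A$. Only $O(n/K)$ of them are lost in passing to $S$. A point $(x,y)\in S\cap A$ is an absorber unless $(x,y_0)$ or $(x_0,y)$ lies in $S$, or on a light line with three other points of $S$. By \eqref{eq:Psi} with $h=K$, this excludes $O(n/K)$ points. This gives (b).

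\emph{Step 4: counting.} Put $g(z):=\log(\rho(z/n)/k^2)-\sum_{\ell\in\mc L,\,\ell\ni z}\log\lambda_\ell$. Given the quotas $d$, at most $k!^{2n}\prod_\ell d_\ell!$ selections have the same multiset of sites. So by Proposition~\ref{prop:basic}(a), the logarithm of the probability of any outcome $(d,S_1)$ is at most
\begin{equation}\label{eq:prob}
\sum_{\ell\in\mc L}\log\big(\nu_{\lambda_\ell}(d_\ell)\,d_\ell!\big)+2n\log k!+(r-1)kn-T\log n+\sum_{z\in S_1}g(z)+o(n).
\end{equation}
We have $\sum_\ell\lambda_\ell=(r-2)kn+o(n)$. By Chebyshev's inequality and \eqref{eq:linear}, with probability $1-o(1)$,
\begin{align*}
\sum_\ell d_\ell&=(r-2)kn+o(n),\\
\sum_\ell\log\big(\nu_{\lambda_\ell}(d_\ell)\,d_\ell!\big)&=\sum_\ell\big(I(\lambda_\ell)+\lambda_\ell\log\lambda_\ell\big)-(r-2)kn+o(n),\\
\sum_{z\in S_1}g(z)&=n\int\rho\log\frac{\rho}{k^2}-\sum_\ell\lambda_\ell\log\lambda_\ell+O_K(nQ^{-1/2}).
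\end{align*}
In the last line we bounded the contribution of the sites outside $U$ by Cauchy--Schwarz, using $\sum_zp_0(z)g(z)^2=O_K(n)$.

Call an outcome \emph{good} if it satisfies these three estimates and the conclusions of Steps 2 and 3. This happens with probability at least $1/2$. The sum $\frac1n\sum_\ell I(\lambda_\ell)$ is a Riemann sum for the terms of $\Gamma_k(\mu)$ with $v$ heavy. So by \eqref{eq:M} and \eqref{eq:prob}, each good outcome has probability at most $n^{kn-T}M_n^{-1}e^{(\Gamma_k(\mu)+\eta)n}$. Hence, for some $\Delta=O(n/K)$, at least $n^{T-kn}M_ne^{-(\Gamma_k(\mu)+\eta)n}$ good outcomes have $|S|=kn-\Delta$.

Given $S$, there are at most $\binom{n^2+a}{a}\le n^ae^{\eta n}$ choices for $S_1$, where $a:=T-kn+\Delta=O(n/K)$. Given $S_1$, the $O_K(n)$ integers $d_\ell-|S_1\cap\ell|$ are non-negative and sum to $O_K(n/Q)$, which leaves at most $e^{\eta n}$ choices for $d$. Dividing by these two bounds gives the required number of sets $S$.
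\end{proof}

\section{Completion procedure}\label{sec:completion}

\begin{proposition}\label{prop:lower}
Let $k\ge3$, let $\mu$ be regular, and let $\mc U$ be a weak neighbourhood of $\mu$. Then at least $M_ne^{-\Gamma_k(\mu)n-o(n)}$ extremal sets $S$ satisfy $\mu_S\in\mc U$.
\end{proposition}

\begin{proof}
Let $S$ be one of the sets given by Proposition~\ref{prop:approx} for a smaller neighbourhood. Choose sites $(x_t,y_t)$, $t\in[\Delta]$, so that each row and column occurs as many times as it is short of $k$ points. There are at least $(\Delta!/k^\Delta)^2$ such sequences. For each $t$, independently choose a uniformly random absorber $(x,y)$ for $(x_t,y_t)$. The $t$th \emph{switch} removes $(x,y)$ and creates $(x,y_t)$ and $(x_t,y)$. Consider the following bad events:
\begin{enumerate}
\item[(B1)] two given switches remove the same point or create the same point;
\item[(B2)] for some $i\in\{2,3,4\}$, each of $i$ given switches creates a point on a given oblique line that has at least $4-i$ points of $S$.
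\end{enumerate}

Suppose that no bad event occurs, and make all the switches. Every row and column then has exactly $k$ points. Suppose that an oblique line has more than $k$ points. Then it contains a created point, so it has at most $k-1$ points of $S$, and hence at least two created points. It has at least four sites, so its height is less than $n/3$, and its created points come from different switches. This is an event (B2), a contradiction. So the new set is extremal. For large $K$, its measure lies in $\mc U$.

We now bound the sum of the probabilities of the bad events involving switch $t$. This switch creates any given site with probability $O(1/n)$, and only creates sites of $L\setminus S$, where $L$ is the union of the row and column of $(x_t,y_t)$. So the events (B1) contribute $O(\Delta/n)$. Let $\beta(\ell)$ be the expected number of points created on $\ell$ by all switches. At most $2k$ switches can create any given site, so $\beta(\ell)=O(1/\|\ell\|)$. The events (B2) contribute at most
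\[
O(1/n)\sum_{u\in L\setminus S}\ \sum_{\text{oblique }\ell\ni u}\ \sum_{i=2}^4\binom{|S\cap\ell|}{4-i}\beta(\ell)^{i-1}.
\]
The lines of height greater than $K^{1/3}$ contribute $O(K^{-1/3})$, by Proposition~\ref{prop:approx}(c). The sum of $\beta(\ell)$ over all lines in one direction is $2\Delta$, so the other lines contribute $O(K^{2/3}\Delta/n)=O(K^{-1/3})$. By Lemma~\ref{lem:LLL}, at least $(\Omega(n))^\Delta$ choices of absorbers give an extremal set.

An extremal set and the ordered list of its $2\Delta$ created points together determine $S$, the sites $(x_t,y_t)$ and the absorbers. So the number of extremal sets obtained is at least
\[
n^{-\Delta}M_ne^{-(\Gamma_k(\mu)+\eta)n}\cdot\frac{(\Delta!/k^\Delta)^2(\Omega(n))^\Delta}{(kn)^{2\Delta}}\ge M_ne^{-(\Gamma_k(\mu)+\eta)n}.
\]
Letting $K\to\infty$ finishes the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
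Fix $k\ge2$, and let $\mc F_n$ be non-empty families of extremal sets, for infinitely many $n$. Then, along a subsequence, there are convex combinations of the measures $\mu_S$, $S\in\mc F_n$, that converge weakly to a feasible $\mu$ with
\[
\limsup_n\frac1n\log\frac{|\mc F_n|}{M_n}\le-\Gamma_k(\mu).
\]
\end{proposition}

For a random set $S$, we now write $d_\ell:=|S\cap\ell|$. We first pass to a subfamily on which these variables are nearly independent for concurrent lines.

\begin{lemma}\label{lem:pin}
There are subfamilies $\mc F'_n\subseteq\mc F_n$ of size $e^{-o(n)}|\mc F_n|$ such that the following holds for every fixed $K$. Let $S$ be uniform in $\mc F'_n$, and let $\tau(z)$ be the total variation distance between the joint law of $(d_\ell:\ell\ni z,\ \|\ell\|\le K)$ and the product of its marginals. Then $\sum_z\tau(z)=o(n^2)$.
\end{lemma}
\begin{proof}
It suffices to treat one fixed $K$: as $\tau(z)$ is monotone in $K$, we may then let $K$ grow slowly. Let $S$ be uniform in $\mc F_n$, and write $H$ for Shannon entropy. Let $R$ contain each heavy line independently with probability $\sigma:=1/\log n$, and put $d_R:=(d_\ell)_{\ell\in R}$.

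Fix a heavy line $\ell$ with $N$ sites. For $z\in\ell$, let $A_z$ be the set of the other $r-1$ heavy lines through $z$. These sets are disjoint. If $z$ is uniform in $\ell$, the law of $R\cup A_z$ has density $\frac1N\sum_z\sigma^{1-r}\one[A_z\subseteq R]$ with respect to the law of $R$. This density has variance at most $\sigma^{1-r}/N$. Since $0\le H(d_\ell\mid d_R)\le\log(k+1)$ for every $R$,
\[
\sum_{z\in\ell}\EE_R\big[H(d_\ell\mid d_R)-H(d_\ell\mid d_{R\cup A_z})\big]\le\log(k+1)\sqrt{N\sigma^{1-r}}.
\]
The sum of these bounds over all heavy lines is $o(n^2)$.

Given a value of $d_R$, let $D(z)$ be the relative entropy of the conditional joint law of the $r$ variables $d_\ell$ at $z$ with respect to the product of its marginals. By the chain rule, the mean of $D(z)$ over $d_R$ is at most the sum of the $r$ entropy differences above that involve $z$. So we can fix $R$ with $|R|=o(n)$ and $\EE\sum_zD(z)=o(n^2)$. The values of $d_R$ with probability less than $\frac14(k+1)^{-|R|}$ have total probability at most $1/4$. By Markov's inequality, some other value has $\sum_zD(z)=o(n^2)$. Let $\mc F'_n$ be the family of sets with this value, and apply Pinsker's inequality.
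\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:upper}}]
Let $S$ be uniform in $\mc F'_n$, and put $\lambda_\ell:=\EE d_\ell$. Pass to a subsequence on which $\EE\mu_S$ converges weakly to a measure $\mu$, which is feasible. Fix $K,C\ge1$ and a continuous positive function $\phi$ on $[0,1]^2$.

Give the points $z\in S$ independent uniform arrival times $t_z\in[0,1]$. Let $X_\ell(t)$ be the number of arrivals on $\ell$ strictly before time $t$. In its own filtration, this counting process has intensity $\lambda_\ell g_\ell(t)$, where
\[
g_\ell(t):=\frac{\EE[d_\ell-X_\ell(t)\mid X_\ell(t)]}{(1-t)\lambda_\ell}\le\frac k{(1-t)\lambda_\ell},\qquad\EE g_\ell(t)=1.
\]
(If $\lambda_\ell=0$, put $g_\ell:=1$.) Its relative entropy with respect to a Poisson process of rate $\lambda_\ell$ is therefore $\EE\sum_{z\in S\cap\ell}\log g_\ell(t_z)$. Given the number of arrivals, both processes have independent uniform times. So this relative entropy equals that of $d_\ell$ with respect to $\Po(\lambda_\ell)$, which is at least $I(\lambda_\ell)$. Put $\hat g_\ell:=\min(g_\ell,C)$. Since $\int_0^1\log_+(x/s)\,ds\le x$, we obtain
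\begin{equation}\label{eq:lineent}
\EE\sum_{z\in S\cap\ell}\log\hat g_\ell(t_z)\ge I(\lambda_\ell)-\lambda_\ell\int_0^1\log_+\frac{k}{C\lambda_\ell(1-t)}\,dt\ge I(\lambda_\ell)-\frac kC.
\end{equation}

We compare the arrivals of $S$ with the jump process in which each site $z$ arrives at rate
\[
a_t(z):=\frac{\phi(z/n)}n\prod_{\ell\ni z,\ \|\ell\|\le K}\hat g_\ell(t),
\]
viewed as a function of the earlier arrivals, and set to $0$ where it is undefined. On time-ordered sequences of arrivals, this process has density $\exp(-\int_0^1\sum_za_t(z)\,dt)\prod_{z\in S}a_{t_z}(z)$, whereas ours has density $1/|\mc F'_n|$. Relative entropy is non-negative, so
\begin{equation}\label{eq:gibbs}
\log|\mc F'_n|\le\int_0^1\sum_z\EE a_t(z)\,dt-\EE\sum_{z\in S}\log a_{t_z}(z).
\end{equation}
If $z\notin S$, the variables $X_\ell(t)$ for $\ell\ni z$ are independent thinnings of the $d_\ell$. So, over the heavy lines through $z$, their joint law is within total variation distance $\tau(z)+\PP[z\in S]$ of the product of its marginals. As $\hat g_\ell\le C$ and $\EE\hat g_\ell(t)\le1$, Lemma~\ref{lem:pin} shows that the first term in \eqref{eq:gibbs} is at most $n\int\phi+o(n)$. With \eqref{eq:lineent}, this gives
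\[
\frac{\log|\mc F_n|}n\le k\log n+\int\phi-\int\log\phi\,d\mu-\frac1n\sum_{\|\ell\|\le K}I(\lambda_\ell)+O_{k,K}(1/C)+o(1).
\]

The rows and columns contribute $2nI(k)$ to the sum. For oblique $v$, the bounded step functions $s\mapsto\lambda_{\{\pi_v=\lfloor ns\rfloor\}}$ converge weakly to $R_v\mu$. As $I$ is convex and continuous, the direction $v$ contributes at least $n\int I(R_v\mu)-o(n)$. By the variational formula for relative entropy, $\sup_\phi(\int\log\phi\,d\mu-\int\phi)$ equals $\int\rho\log\rho-k$ if $\mu$ has a density $\rho$, and is infinite otherwise. Now take $n\to\infty$, then $C\to\infty$, then $K\to\infty$, optimise over $\phi$, and use \eqref{eq:M}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:count} and~\ref{thm:shape}}]
Let $\gamma_k$ be the infimum of $\Gamma_k$ over feasible measures. It is finite, because the constant density $k$ is feasible. Lemma~\ref{lem:smooth} and Proposition~\ref{prop:lower} give both Theorem~\ref{thm:shape}(a) and the bound $N_k(n)\ge M_ne^{-\gamma_kn-o(n)}$.

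Apply Proposition~\ref{prop:upper} to the family of all extremal sets, along a subsequence that attains $\limsup\frac1n\log(N_k(n)/M_n)$. This gives the matching upper bound, and shows that the infimum is attained at some $\mu_k$. The minimiser is unique, because the first term of $\Gamma_k$ is strictly convex and the others are convex. The first term is non-negative by Jensen's inequality and the others are positive, so $\gamma_k>0$.

Finally, suppose that $\mu_S$ does not converge to $\mu_k$ in probability. Then there are $\delta>0$ and a continuous $f$ such that, for infinitely many $n$, at least a $\delta$-fraction of the extremal sets satisfy $\int f\,d\mu_S\ge\int f\,d\mu_k+\delta$. Proposition~\ref{prop:upper}, applied to these sets, produces a second minimiser, which is a contradiction.
\end{proof}

\section{No-three-in-line problem in rectangles}\label{sec:two}

We fill the rectangle from the bottom upwards, so that about $sn$ points lie below row $y(s)n$. The profile $y$ is given by the next lemma.

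\begin{lemma}\label{lem:profile}
There is a function $y$ on $[0,2]$ with Lipschitz derivative such that $y(0)=0$, $y(2)<1.82$, $y'\ge0.5005$, and
\[
F(u):=\int_0^u\frac{u-s}{y(u)-y(s)}\,ds\le1.6444<\frac{\pi^2}6\qquad\text{for }0<u\le2.
\]
\end{lemma}
\begin{proof}
First take $y'(s)=\max(1/2,5s/6)$, so that $y(2)=109/60$. We can write
\[
F(u)=\int_0^1(1-\tau)\Big(\int_\tau^1\frac{y'(\theta u)}u\,d\theta\Big)^{-1}d\tau,
\]
and $y'(\theta u)/u$ is non-increasing in $u$. Hence
\[
F(u)\le F(2)=\int_0^{3/5}\frac{2-s}{109/60-s/2}\,ds+\int_{3/5}^2\frac{12\,ds}{5(2+s)}=\frac65-\frac{49}{15}\log\frac{109}{91}+\frac{12}5\log\frac{20}{13}=1.64428\ldots.
\]
Now multiply $y$ by $1.001$. This only decreases $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
Let $J$ be a large constant. For $i\in[2J]$, \emph{layer} $i$ consists of the rows with index in $(ny(\frac{i-1}J),ny(\frac iJ)]$. Each column independently picks a uniformly random layer from the first $J$, and another from the last $J$. Its intersections with these two layers are its two blocks. Spread weight $1$ evenly over the sites of each block, and order the $2n$ blocks by layer, breaking ties arbitrarily.

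Every site has weight $O_J(1/n)$, so we can fix $K$ such that all light lines have weight at most $1/2$. An option is a site of a block together with a label in $\{1,2\}$ for each non-vertical heavy line through it. The options at a site share its weight equally, and the labels divide each such line into two slots. Conditions (H1), (H2) and (H4) hold. Once we check (H3) and (H5) for some $\eps>0$, Proposition~\ref{prop:strict} gives $2n$ distinct sites with at most two on every line, as required.

Let $\tilde y$ be the piecewise linear interpolation of $y$ at the points $i/J$, and let $\rho$ be the derivative of its inverse. Then $\rho\le1/0.5005$, and a site in row $\zeta n$ has expected weight $\rho(\zeta)/n+O_J(n^{-2})$. The sites of a non-vertical line have independent weights. By Hoeffding's inequality, we can fix the layers so that for every $i$ and every non-vertical line $\ell$ with $\|\ell\|\le n/\log^3n$, the weight of $\ell$ in the first $i$ layers is within $\|\ell\|^{-1}\log^{-1/2}n$ of its mean. A non-vertical line has at most $n$ sites, so each slot has weight at most $1/1.001+o(1)$. This gives (H3).

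For (H5), consider a site $z=(\xi n,\zeta n)$ in layer $i$. Define
\[
G(v):=\int_\RR\rho(\zeta+tv_2)\,\one\big[(\xi,\zeta)+tv\in[0,1]\times[0,y(i/J)]\big]\,dt\qquad(v\in\RR^2\setminus\{0\}).
\]
This function is homogeneous of degree $-1$. On the unit circle it is a combination of chord lengths of at most $2J$ rectangles, so it has variation $O_J(1)$; it is also bounded there by an absolute constant. For a non-vertical direction $v$ with $\|v\|\le n/\log^3n$, the line through $z$ in direction $v$ has weight $G(v)+o(1/\|v\|)$ in the first $i$ layers. The remaining directions contribute $O_J(\log\log n)$ to the sum in (H5). Primitive vectors have density $6/\pi^2$ in every sector, so this sum is at most
\begin{equation}\label{eq:H5}
\Big(\frac6{\pi^2}\int_0^\pi G(\cos\theta,\sin\theta)^2\,d\theta+o(1)\Big)\log n,
\end{equation}
uniformly in $z$.

Let $G_-$ be the part of $G$ that comes from points below $(\xi,\zeta)$. Layer $i$ has thickness $O(1/J)$, so $G-G_-=O(J^{-1/2})$ outside a set of angles of measure $O(J^{-1/2})$. Thus replacing $G$ by $G_-$ changes the integral in \eqref{eq:H5} by $O(J^{-1/2})$. By homogeneity, the new integral equals $\int_\RR G_-(\tau,1)^2\,d\tau$. For $0\le\zeta_1<\zeta$, the line in direction $(\tau,1)$ stays in the rectangle from level $\zeta$ down to level $\zeta_1$ for an interval of values $\tau$ of length $1/(\zeta-\zeta_1)$. So, writing $\zeta=\tilde y(u)$,
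\[
\int_\RR G_-(\tau,1)^2\,d\tau=2\iint_{0<\zeta_1<\zeta_2<\zeta}\frac{\rho(\zeta_1)\rho(\zeta_2)}{\zeta-\zeta_1}\,d\zeta_1\,d\zeta_2=2\int_0^u\frac{u-s}{\tilde y(u)-\tilde y(s)}\,ds=2F(u)+O(1/J),
\]
where the last step uses $\tilde y'=(1+O(1/J))y'$. By Lemma~\ref{lem:profile}, for large $J$ and small $\eps$ the quantity \eqref{eq:H5} is at most $2(1-3\eps)\log n$. This gives (H5) and completes the proof.
\end{proof}

\end{document}
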